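\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Mb}{\overline{\mathcal M}{}'_{\gamma,\nu}}
\newcommand{\Sn}{\mathbb S_\nu}

\begin{document}
\title[The odd trace and matrix integrals]{The odd trace, Kontsevich's two-form and matrix integrals.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barannikov expanded his supersymmetric matrix integrals over stable ribbon
graphs. The matrix weights form a cocycle on the Kontsevich compactification
of the moduli space of curves, and for the queer algebra its class generates
the products of $\psi$-classes. We give a short proof of this theorem by
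contracting one product of odd traces, in the Clifford algebra on one
generator, in two ways. The first way gives the Feynman weight, the second
the exponential of Kontsevich's two-form. The orientations of the cells,
Kontsevich's power of $2$, the cocycle property and the cohomology class all
follow from this identity.
\end{abstract}

\maketitle

\emph{Notations}. The ground field $k$ is algebraically closed of
characteristic zero. The Koszul sign rule applies throughout, $\overline P$ is
the parity of $P$, and derivatives act from the left. We fix
$\lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ with all
$\lambda_a+\lambda_b\neq0$, and write $E_{ab}$ for the matrix units of
$\Mat_N$. The asymptotic expansion of a normalized Gaussian integral is taken
term by term with Wick's formula: the mean of a product of linear functions is
the sum, over their pairings, of the products of covariances. The results to
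be proved are theorems 1 and 2 of \cite{B2}, and we keep their numbers.
Besides Wick's formula and elementary topology we use only the standard
combinatorial model of the moduli space, stated as proposition \ref{cells}.

\section{Stable ribbon graphs and the odd trace.}

\subsection{Graphs.}

A \emph{stable ribbon graph} $G$ (\cite{K}, \cite{B1}) consists of a nonempty
finite set of flags, a pairing $h\leftrightarrow h'$ of the flags into edges,
a partition of the flags into vertices, a permutation $\sigma$ of the flags
preserving each vertex, and an integer $g_v\geq0$ for each vertex $v$. The
graph must be connected, with $(g_v,i_v,n_v)\neq(0,1,1),(0,1,2)$, where $i_v$
and $n_v$ count the cycles of $\sigma$ and the flags at $v$. The \emph{faces}
are the cycles of the permutation $h\mapsto\sigma(h')$. Let $m$, $i$, $\nu$ be
the numbers of edges, of cycles of $\sigma$ and of faces. Define the Euler
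characteristic $\chi_G$, the genus $\gamma$ and a number $s=s(G)$ by
\[
\chi_G=\sum_v(2-2g_v-i_v)-m=2-2\gamma-\nu,\qquad s=\tfrac12(m+\nu-i).
\]

We use the signs of Barannikov's algebra of cyclic words for an even inner
product. Flags are odd letters. A cyclic word $(h_1\dots h_r)$ has parity
$r+1$, and $(PQ)=(-1)^{\overline P\,\overline Q}(QP)$ for strings of letters
$P,Q$. Cyclic words supercommute, and the empty one is zero. The product $W$
of all cycles of $\sigma$ is thus defined up to sign. A choice of this sign is
an \emph{orientation} of $G$.

The graph complex $\mathcal G_{\gamma,\nu}$ is spanned by the isomorphism
classes of oriented graphs of type $(\gamma,\nu)$, with $(G,-W)=-(G,W)$. Its
differential is the sum, over the edges $e=\{h,h'\}$, of whichever of the two
operations applies:
\begin{equation}\label{rules}
(hP)(h'Q)\,R\mapsto(PQ)\,R,\qquad (hPh'Q)\,R\mapsto2\,(P)(Q)\,R .
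\end{equation}
Here $R$ is the product of the other cycles. An empty word appears exactly
when some face contains no flags other than $h,h'$. Otherwise the result,
without the factor $2$, defines the oriented graph $G/e$. The ends of $e$
become one vertex, whose label $g_v$ is chosen to preserve $\chi_G$, and the
faces are those of $G$ with $h,h'$ deleted.

These are the joining and splitting operations of the Batalin--Vilkovisky
operator \cite[(1.2)]{B2}. We read the splitting sums there over ordered pairs
of positions, which gives the factor $2$. Other conventions are treated after
theorem \ref{even}.

\subsection{Cells.}

Number the faces of $G$ and give the edges lengths $\ell_e>0$. For a face
$f=(h_1\dots h_r)$, let $\ell_{h_a}$ be the length of the edge containing
$h_a$, and put
\[
p_f=\sum_a\ell_{h_a},\qquad
\omega_f=\sum_{a>b}d(\ell_{h_a}/p_f)\wedge d(\ell_{h_b}/p_f).
\]
Let $\Mb$ be the Kontsevich compactification, and let
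$\psi_f\in H^2(\Mb,\mathbb Q)$ be the first Chern class of the cotangent line
at the $f$-th marked point.

\begin{proposition}\label{cells}
\textup{(\cite[s.2]{K}; proofs in \cite{L}, \cite[s.4,5]{Z})} Glue the cells
$\mathbb R_{>0}^{m}/\Aut G$ of the graphs of type $(\gamma,\nu)$ with numbered
faces, attaching the cell of $G/e$ at $\ell_e=0$ whenever $G/e$ is defined.
The resulting space is $\Sn$-equivariantly homeomorphic to
$\Mb\times\mathbb R_{>0}^\nu$, with second projection $p=(p_1,\dots,p_\nu)$.
A polynomial in the $\psi_f$ is evaluated on a cellular cycle of a fibre of
$p$ by integrating the same polynomial in the $\omega_f$.
\end{proposition}

The two conventions for orienting the surface of a graph differ by
$\psi_f\mapsto-\psi_f$. We take the one for which the sign is as stated.

\subsection{The odd trace.}

Adjoin to a supercommutative algebra an odd element $\xi$ which supercommutes
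with that algebra and satisfies $\xi^2=1$. Elements are written
$P=P_0+\xi P_1$, and the \emph{odd trace} is $\otr P=P_1$. We have
\[
\otr(PQ)=P_1Q_0+(-1)^{\overline P}P_0Q_1=(-1)^{\overline P\,\overline Q}\otr(QP).
\]
So we may substitute odd elements $X_h$ for the flags in $W$ and read each
cyclic word as an odd trace. Call the result $W[X_h]$, and put $w(G)=W[\xi]$.
For $W$ written as a product of cycles, $w(G)=1$ if all of them have odd
length, and $w(G)=0$ otherwise.

\begin{proposition}\label{key}
An orientation of $G$, an order $e_1,\dots,e_m$ of its edges and an order of
its faces determine a sign $\varepsilon$, which is alternating in each of
these three data and has the following properties.
\begin{enumerate}
\item[(a)] If $G/e_m$ is defined, its sign for the induced orders is also
$\varepsilon$.
\item[(b)] Writing $[\ \cdot\ ]_m$ for the component of degree $m$ of a form,
\[
w(G)\,d\ell_{e_1}\cdots d\ell_{e_m}=\varepsilon\,2^{s}
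\Big[\prod_{f=1}^\nu\tfrac12\,dp_f\,\exp\big(\tfrac14p_f^2\omega_f\big)\Big]_m .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For each flag take an even variable $x_h$ and odd variables $\eta_h,\tau_h$.
Put
\[
X_h=\xi x_h-\eta_h,\qquad u_h=1+\xi\tau_h,\qquad
\Delta_e=\partial_{\eta_h}\partial_{x_{h'}}+\partial_{\eta_{h'}}\partial_{x_h}
\quad\text{for }e=\{h,h'\}.
\]
We compute in two ways the following polynomial in the $\tau_h$:
\[
\Phi(G)=\Delta_{e_1}\cdots\Delta_{e_m}\,W[u_hX_h].
\]

\emph{By faces.} The operator $\Delta_e$ performs the operations
(\ref{rules}). That is, if $P,Q$ do not involve $x_h,\eta_h,x_{h'},\eta_{h'}$,
then
\begin{equation}\label{cutjoin}
\begin{aligned}
\Delta_e\big(\otr(X_hP)\otr(X_{h'}Q)\big)&=\otr(PQ),\\
\Delta_e\otr(X_hPX_{h'}Q)&=2\otr P\,\otr Q .
\end{aligned}
\end{equation}
Indeed, $\otr(X_hP)=x_hP_0+\eta_hP_1$. Hence the first left side is
$P_1Q_0+(-1)^{\overline P}P_0Q_1$, and the second is
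\[
\otr\big((P\xi-(-1)^{\overline P}\xi P)Q\big)
=\otr\big(2(-1)^{\overline{P_1}}P_1Q\big)=2P_1Q_1 .
\]

Apply (\ref{cutjoin}) to all the edges in turn. Either rule deletes $X_h$ and
$X_{h'}$, places $u_{\sigma(h')}$ right after $u_h$, and places
$u_{\sigma(h)}$ right after $u_{h'}$. So one trace for each face remains at
the end. The number of traces goes from $i$ to $\nu$ in $m$ steps of $\pm1$,
so the second rule is used $s$ times. Thus, for some sign $\varepsilon$,
\begin{equation}\label{faces}
\Phi(G)=\varepsilon\,2^s\prod_{f=(h_1\dots h_r)}\otr(u_{h_1}\cdots u_{h_r}).
\end{equation}
For linear forms $\alpha,\beta$ in the $\tau_h$ we have
$(1+\xi\alpha)(1+\xi\beta)=(1+\xi(\alpha+\beta))\exp(\beta\alpha)$. By
induction,
\begin{equation}\label{area}
\otr(u_{h_1}\cdots u_{h_r})=\Big(\sum_a\tau_{h_a}\Big)
\exp\Big(\sum_{a>b}\tau_{h_a}\tau_{h_b}\Big).
\end{equation}
These are nonzero odd polynomials in disjoint sets of variables. Their product
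is therefore nonzero, and (\ref{faces}) determines $\varepsilon$. The sign is
alternating because $\Phi$ is linear in $W$, the $\Delta_e$ anticommute, and
so do the factors (\ref{area}).

For (a), set $\tau_h=\tau_{h'}=0$ on the edge $e_m$. By (\ref{cutjoin}) the
left side of (\ref{faces}) becomes $\Phi(G/e_m)$ or $2\Phi(G/e_m)$. The
product on the right becomes the product over the faces of $G/e_m$. So the two
signs agree.

\emph{By vertices.} Now set $\tau_h=\tau_{h'}=\frac12d\ell_e$ on every edge
$e$. Since $p_f\,d(\ell/p_f)\equiv d\ell$ modulo $dp_f$, the factor
(\ref{area}) becomes $\frac12dp_f\exp(\frac14p_f^2\omega_f)$. On the other
hand,
\[
u_hX_h=\xi\tilde x_h-\tilde\eta_h,\qquad
\tilde x_h=x_h+\eta_h\tau_h,\quad\tilde\eta_h=\eta_h+\tau_hx_h .
\]
So each term of $W[u_hX_h]$ is a constant times a product, over the edges, of
one of the monomials
\[
\tilde x_h\tilde x_{h'},\qquad\tilde x_h\tilde\eta_{h'},\qquad
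\tilde\eta_h\tilde x_{h'},\qquad\tilde\eta_h\tilde\eta_{h'} .
\]
The operator $\Delta_e$ sends these to $d\ell_e$, $1$, $1$, $0$ respectively.
Only the term $\prod_h\tilde x_h$ contributes in degree $m$, and its
coefficient is $W[\xi]$. Hence
$[\Phi(G)]_m=w(G)\,d\ell_{e_1}\cdots d\ell_{e_m}$, which proves (b).
\end{proof}

The identities (\ref{cutjoin}) are the rank one case of the relation between
cyclic words and the queer algebra in \cite{B4}. The idea of making a Feynman
weight the top component of a form on the cell, and of fixing orientations by
such a form, is found in Costello's paper \cite{C}. For a trivalent ribbon
graph, (b) gives Kontsevich's constant $2^{m-s}=2^{5\gamma-5+2\nu}$. This was
computed in \cite[Appendix C]{K} from torsions of chain complexes, and again
in \cite{CMS} by topological recursion.

For an oriented graph with numbered faces, let $j(G)$ be $2^{s}$ times its
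cell, parametrized by $\mathbb R_{>0}^m$ and oriented by
$\varepsilon\,d\ell_{e_1}\cdots d\ell_{e_m}$. Orient facets by putting the
inward normal last. Joining preserves $s$ and splitting lowers it by one. So,
by (a), $j$ is an isomorphism from the complex of graphs with numbered faces
to the cellular complex of proposition \ref{cells}. The latter computes the
Borel--Moore homology of $\Mb\times\mathbb R^\nu_{>0}$, which is $H_*(\Mb)$
shifted by $\nu$. The class $[z]\in H_*(\Mb)$ of a graph cycle $z$ is
represented by the slice $z_p$ of $j(z)$ over any generic $p$, co-oriented by
$dp_1\cdots dp_\nu$. Renumbering the faces changes this form and $\varepsilon$
by the same sign, so $z\mapsto[z]$ is $\Sn$-equivariant. On coinvariants it
gives
\begin{equation}\label{iso}
H_{*+\nu}(\mathcal G_{\gamma,\nu})\simeq H_*(\Mb/\Sn).
\end{equation}
This recovers the identification of \cite{B1} up to normalization. Indeed,
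$\Mb$ is connected, so a map that sends graphs to multiples of their cells and
respects each contraction is unique up to a scalar.

\section{The matrix integrals.}

Let $V$ be a finite-dimensional super vector space with a nondegenerate
symmetric inner product $B$. Let $S=\sum\hbar^{2g-1+i}S_{g,i,n}$ be even,
where $S_{g,i,n}$ is a combination of products of $i\geq1$ nonempty cyclic
words of total length $n$, and $S_{0,1,1}=S_{0,1,2}=0$. The letters lie in $V$
if $B$ is odd and in $\Pi V$ if $B$ is even. The partition function $c_S(G)$
places $S_{g_v,i_v,n_v}$ at each vertex and contracts with $B$ along the
edges.

In \cite{B2} the series $S$ solves the quantum master equation, which makes
$\sum_Gc_S(G)\,G/|\Aut G|$ a cycle (\cite{B1}). The proofs below apply to
every $S$. Sums over $G$ run over isomorphism classes, with one orientation
chosen in each. We display the symmetry factors, which are implicit in
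\cite{B2}.

\subsection{Odd inner product.}

Here $X\in\Hom(V,\operatorname{End}(k^{N|N}))$, and $S_{gl}(X)$ is obtained by
reading the cyclic words of $S$ as supertraces. The data chosen in \cite{B2}
are
\[
\Lambda=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix},\qquad
I_\Lambda^{-1}\begin{pmatrix}X_{00}&X_{10}\\X_{01}&X_{11}\end{pmatrix}
=\begin{pmatrix}M_\lambda X_{01}&M_\lambda(X_{00}+X_{11})\\0&-M_\lambda X_{01}\end{pmatrix},
\]
where $M_\lambda E_{ab}=E_{ab}/(\lambda_a+\lambda_b)$. The integral is taken
over $L=\Hom(V,K)$, where
\[
K=\ker I_\Lambda^{-1}=\operatorname{im}I_\Lambda^{-1}
=\left\{\begin{pmatrix}Y&Z\\0&-Y\end{pmatrix}\right\}.
\]
The form $\str([\Lambda,\cdot\,]\,\cdot)$ on $K$ is odd, and it pairs $Z$ with
$Y$ nondegenerately by $\tr((\lambda Z+Z\lambda)Y)$. Its inverse is the
propagator, the two-tensor of $I_\Lambda^{-1}$. The weight $c_\Lambda(G)$
contracts one propagator for each edge with one supertrace for each cycle of
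$\sigma$. Let $\mathcal L$ be the sign local system of the marked points. With
these data the theorem holds because everything vanishes.

\begin{theorem}\label{odd}
Both sides of the expansion
\[
\log\frac{\int_L\exp\frac1\hbar\big(-\frac12\str\circ B^{-1}([\Lambda,X],X)+S_{gl}(X)\big)dX}
{\int_L\exp\frac1\hbar\big(-\frac12\str\circ B^{-1}([\Lambda,X],X)\big)dX}
=\sum_G\frac{\hbar^{-\chi_G}}{|\Aut G|}\,c_S(G)c_\Lambda(G)
\]
are zero. The cochain $c_\Lambda$ is zero, so it is a cocycle and defines the
zero class in $H^*(\Mb/\Sn,\mathcal L)$.
\end{theorem}

\begin{proof}
The supertrace of a product of block triangular matrices depends only on their
diagonal blocks. Every term of the propagator has a $Z$-block at one end, so
$c_\Lambda(G)=0$. Likewise $S_{gl}|_L$ depends only on the $Y$-blocks, whose
mutual covariances vanish. It has no constant term, so the ratio of the
integrals is $1$.
\end{proof}

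\subsection{Even inner product.}

The queer algebra is $q(N)=\Mat_N\oplus\,\xi\Mat_N$, with
$\otr(Y'+\xi Y)=\tr Y$. Now $X\in\Hom(\Pi V,q(N))$, and $S_q(X)$ is obtained
by reading the cyclic words of $S$ as odd traces. The data of \cite{B2} are
\[
\Lambda=\xi\lambda,\qquad I_\Lambda^{-1}(Y'+\xi Y)=\xi M_\lambda Y',\qquad
L=\{X=\xi Y:\ Y\in\Hom(V,\Mat_N)\}.
\]
The weight $c_\Lambda(G)$ contracts one odd trace for each cycle of $W$ with
one propagator
$\sum_{a,b}(\lambda_a+\lambda_b)^{-1}\,\xi E_{ab}\otimes\xi E_{ba}$ for each
edge.

To make the signs in $c_S$ explicit, separate each letter $\Pi v$ into an odd
symbol and the vector $v$. Then
\begin{equation}\label{S}
S=\sum_{g,n}\frac1{n!}\sum_{\sigma\in\mathbb S_n}\hbar^{2g-1+i}\,W_\sigma\otimes S_g(W_\sigma).
\end{equation}
Here $W_\sigma$ is the product of the $i$ cycles of $\sigma$ in the odd
letters $1,\dots,n$, and $S_g(W_\sigma)\in V^{\otimes n}$ is linear and
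$\mathbb S_n$-equivariant in $W_\sigma$. For a graph $(G,W)$, let $W_v$ be the
product of the cycles at $v$. Multiply the even elements
$W_v\otimes S_{g_v}(W_v)$ and contract with $B$ along the edges. The result is
$c_S(G)\,W$.

\begin{theorem}\label{even}
The asymptotic expansion at $\Lambda^{-1}\to0$ is
\[
\log\frac{\int_L\exp\frac1\hbar\big(-\frac12\otr\circ B^{-1}([\Lambda,X],X)+S_q(X)\big)dX}
{\int_L\exp\frac1\hbar\big(-\frac12\otr\circ B^{-1}([\Lambda,X],X)\big)dX}
=\sum_G\frac{\hbar^{-\chi_G}}{|\Aut G|}\,c_S(G)c_\Lambda(G).
\]
The cochain $c_\Lambda$ is a cocycle on $\mathcal G_{\gamma,\nu}$. Under
\textup{(\ref{iso})} its class in $H^*(\Mb/\Sn)=H^*(\Mb)^{\Sn}$ is
\[
\sum_{d_1,\dots,d_\nu\geq0}t_{d_1}\cdots t_{d_\nu}\,\psi_1^{d_1}\cdots\psi_\nu^{d_\nu},
\qquad t_d=\frac{(2d-1)!!}{2^{d+1}}\,\tr\lambda^{-2d-1}.
\]
\end{theorem}

\begin{proof}
\emph{The expansion.} On $L$ the quadratic form is the tensor product of
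$B^{-1}$ with $\otr([\Lambda,\xi Y]\,\xi Y')=\tr((\lambda Y+Y\lambda)Y')$. So
the covariance is
\[
\langle Y(v)_{ab}\,Y(v')_{cd}\rangle
=\hbar\,B(v,v')\,\frac{\delta_{ad}\delta_{bc}}{\lambda_a+\lambda_b}.
\]
Every odd letter is evaluated at $\xi$, so
$W_\sigma\otimes v_1\otimes\dots\otimes v_n$ becomes the function
\[
W_\sigma[\xi]\sum_{a(1),\dots,a(n)}\ \prod_{h=1}^nY(v_h)_{a(h)\,a(\sigma h)} .
\]
The mean of the part of $\exp(S_q/\hbar)$ of degree $2m$ in $Y$ is $1/(2m)!$
times a sum over all graphs, connected or not, with flags $1,\dots,2m$. The
exponential supplies the vertices, (\ref{S}) supplies $\sigma$ and the $g_v$,
and Wick's formula supplies the edges. The vertex tensors and the covariance
are each a tensor product of a $V$-part and a purely even matrix part. Hence a
graph contributes the product $c_S(G)c_\Lambda(G)$ of the two contractions,
times $\hbar$ to the power $m+\sum_v(2g_v-2+i_v)=-\chi_G$. Each isomorphism
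class occurs $(2m)!/|\Aut G|$ times. Contributions multiply under disjoint
union, so the logarithm keeps the connected graphs. Finitely many graphs occur
in each order in $\hbar$ and $\Lambda^{-1}$.

\emph{The class.} In the contraction defining $c_\Lambda(G)$, the flag $h$
carries $\xi E_{a(h)\,a(\sigma h)}$, and the propagators force
$a(h)=a(\sigma(h'))$. So $a$ is a function on the faces. Numbering the faces,
and writing $f(h)$ for the face of $h$, we get
\begin{equation}\label{weight}
c_\Lambda=\sum_{a_1,\dots,a_\nu=1}^Nc_{(\lambda_{a_1},\dots,\lambda_{a_\nu})},
\qquad
c_\mu(G)=w(G)\prod_{e=\{h,h'\}}\frac1{\mu_{f(h)}+\mu_{f(h')}} .
\end{equation}
Suppose first that $\mu_1,\dots,\mu_\nu$ are positive real numbers. Since
$\sum_f\mu_fp_f=\sum_e(\mu_{f(h)}+\mu_{f(h')})\ell_e$, proposition
\ref{key}(b) gives
\[
c_\mu(G)=\int_{j(G)}\ \prod_{f=1}^\nu\tfrac12\,dp_f\,
\exp\big(-\mu_fp_f+\tfrac14p_f^2\omega_f\big).
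\]
The integral converges absolutely, because the top component of the integrand
is a constant form times a decaying exponential.

Let $z$ be a rational cycle of graphs with numbered faces. Cells on which $p$
has rank less than $\nu$ contribute nothing, and they miss the generic fibre.
On the other cells, integrate first along the fibres of $p$. By proposition
\ref{cells}, the integral over $z_p$ is obtained by replacing $\omega_f$ with
$\psi_f$ and evaluating on $[z]$. Therefore
\begin{align*}
c_\mu(z)&=\Big\langle\prod_f\frac12\int_0^\infty
\exp\big(-\mu_fp_f+\tfrac14p_f^2\psi_f\big)\,dp_f,\ [z]\Big\rangle\\
&=\Big\langle\prod_f\sum_{d\geq0}\frac{(2d-1)!!}{2^{d+1}\mu_f^{2d+1}}\,\psi_f^d,\ [z]\Big\rangle .
\end{align*}
This is an identity between rational functions of $\mu$ over $\mathbb Q$, so
it holds over $k$ as well. If $z$ is a boundary, then $[z]=0$ and so
$c_\mu(z)=0$. Thus $c_\mu$ is a cocycle, and the last formula gives its class.
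Summing as in (\ref{weight}) completes the proof.
\end{proof}

The normalization of the odd trace is tied to that of the differential.
Suppose the coefficient $2$ in (\ref{rules}) is replaced by any $\kappa\neq0$,
for instance by $\pm1$. Then one uses $\kappa^s$ in the definition of $j$, and
$\sqrt{2/\kappa}\,\otr$ as the trace of $q(N)$. This multiplies $c_\Lambda(G)$
by $(2/\kappa)^{(i-m)/2}=(2/\kappa)^{\nu/2-s}$. So theorem \ref{even} holds
with every $t_d$ multiplied by $\sqrt{2/\kappa}$.

The note \cite{B2} only indicates the proofs, and the closest earlier work is
Barannikov's detailed account \cite{B3}. There, for a general algebra with an
odd scalar product and a homotopy invertible odd derivation, tensors are built
for all stable vertices (s.6,7) and the resulting cochain is shown to be
closed (s.8,9). The case of $q(N)$ is then compared with Kontsevich's forms
(s.12). For derivations of square zero see also \cite{CL}, \cite{H}. Our
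argument is special to $q(N)$, the algebra of the theorem. It needs no
separate proof of closedness, of the comparison of orientations, or of the
volume formula on the cells.

As an example take $V=k$, with $S$ a combination of cyclic words of odd
lengths $3,5,\dots$. The integrand on $L$ is then
$\exp\frac1\hbar(-\tr\lambda Y^2+\sum_{r\geq1}y_r\tr Y^{2r+1})$, as in
Kontsevich's model \cite{K}. The graph $(1\,2\,3)(1'\,2'\,3')$ with two
trivalent vertices gives a check on the constants. It has type $(1,1)$, six
automorphisms and $s=1$, so up to sign it represents $12$ times the orbifold
fundamental class. For $N=1$ theorem \ref{even} gives
$(2\lambda)^{-3}=12\,(4\lambda^3)^{-1}\,|\int\psi_1|$, in agreement with
$\int\psi_1=1/24$.

\begin{thebibliography}{CMS}

\bibitem[B1]{B1} S.~Barannikov, \emph{Modular operads and Batalin--Vilkovisky
geometry}. Int. Math. Res. Not. (2007), rnm075; arXiv:1710.08442.

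\bibitem[B2]{B2} S.~Barannikov, \emph{Noncommutative Batalin--Vilkovisky
geometry and matrix integrals}. C. R. Math. Acad. Sci. Paris 348 (2010);
arXiv:0912.5484.

\bibitem[B3]{B3} S.~Barannikov, \emph{Supersymmetry and cohomology of graph
complexes}. Lett. Math. Phys. 109 (2019); arXiv:1803.11549.

\bibitem[B4]{B4} S.~Barannikov, \emph{Matrix De Rham complex and quantum
$A$-infinity algebras}. Lett. Math. Phys. 104 (2014); arXiv:1001.5264.

\bibitem[CMS]{CMS} K.~Chapman, M.~Mulase, B.~Safnuk, \emph{The Kontsevich
constants for the volume of the moduli of curves and topological recursion}.
arXiv:1009.2055.

\bibitem[CL]{CL} J.~Chuang, A.~Lazarev, \emph{Dual Feynman transform for
modular operads}. arXiv:0704.2561.

\bibitem[C]{C} K.~Costello, \emph{Topological conformal field theories and
gauge theories}. Geom. Topol. 11 (2007); arXiv:math/0605647.

\bibitem[H]{H} A.~Hamilton, \emph{Classes on the moduli space of Riemann
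surfaces through a noncommutative Batalin--Vilkovisky formalism}.
arXiv:1104.4372.

\bibitem[K]{K} M.~Kontsevich, \emph{Intersection theory on the moduli space of
curves and the matrix Airy function}. Comm. Math. Phys. 147 (1992), 1--23.

\bibitem[L]{L} E.~Looijenga, \emph{Cellular decompositions of compactified
moduli spaces of pointed curves}. In: The moduli space of curves (Texel
Island, 1994), Progr. Math. 129 (1995), 369--400; arXiv:alg-geom/9412002.

\bibitem[Z]{Z} D.~Zvonkine, \emph{Strebel differentials on stable curves and
Kontsevich's proof of Witten's conjecture}. arXiv:math/0209071.

\end{thebibliography}

\end{document}
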